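\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\car}{\mathbf 1}
\newcommand{\dd}{\mathsf d}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\sA}{\mathsf A}

\begin{document}
\title{The exact rate in Donsker's theorem for rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of the Kolmogorov--Rubinstein distance between a
random walk of $m$ steps, enriched with its area, and the enriched Brownian
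motion, in the fractional Sobolev metric of any index $1/p<\eta<1/2$. The steps
are only assumed to be $p$-integrable. The order is $m^{-(1/2-\eta)}$ for
$\eta>1/4$. For $\eta\le 1/4$ it is $m^{-1/4}$ times a power of $\log m$, and this
power depends on whether the third moments of the steps vanish.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X_k)$ be independent copies of a centered random vector $X$ of $\R^d$ with
identity covariance. By Donsker's theorem, the affine interpolation $X^m$ of
\[
 k/m\longmapsto m^{-1/2}(X_1+\dots+X_k)
\]
converges in law to a Brownian motion $B$. With more moments, the convergence holds
in H\"older norms \cite{La}, and it extends to the paths enriched with their
iterated integrals \cite{BFH}. Barbour \cite{Ba} showed how to obtain rates for
smooth functionals of the path by Stein's method.

Coutin and Decreusefond \cite{CD1} took up the question of the rate for enriched
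paths, in the fractional Sobolev scale $W_{\eta,p}$. Their main theorem compares
$X^m$ with the affine interpolation $B^m$ of $B$. It gives the bound
$m^{-(1/2-\eta)}$ for $p\ge3$, for steps with independent coordinates, and for a
class $\Sigma_{\eta,p}$ of Lipschitz test functions with a regular second
derivative. For arbitrary Lipschitz functions, and without the area, they later obtained
\[
 m^{-1/6+\eta/3}\log m
\]
in \cite{CD2}. This is still the bound quoted in \cite{CKD}, where the method is
extended to mixing sequences. In other directions, Friz and Kifer \cite{FK} proved
almost sure approximations in rough path metrics for weakly dependent sequences, with
an error $m^{-\delta}$ for some $\delta>0$. The sharp strong approximations
descending from \cite{KMT} (see \cite{Za}, and \cite{FSWW} for a dimension-free version)
concern the uniform norm of the path alone.

Here we determine the distance, up to constant factors, for all Lipschitz test
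functions, all $1/p<\eta<1/2$ and all $X\in L^p$ (Theorem~\ref{thm:main}). For
$\eta>1/4$ the order is $m^{-(1/2-\eta)}$, and the moment condition is necessary. At
$\eta=1/4$ the area takes over and the exponent stops improving. From there on, a
walk with a nonzero third moment is farther from $B$, by a factor $(\log m)^{1/4}$,
than a walk whose third moments vanish. Without the area, or in the inhomogeneous
rough path metric, the order is $m^{-(1/2-\eta)}$ throughout.

The proof has three parts. The first is a dyadic coupling as in \cite{KMT}, in which
the difference of the two areas turns out to be a martingale indexed by dyadic
intervals. Exchangeability has been used in such constructions in \cite{Ch,FSWW}, and
dyadic couplings of areas appear in \cite{FL}. We bound the error at each step along the
Ornstein--Uhlenbeck interpolation, following \cite{OV,Bo,FaK}. This coupling may lose a
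constant at every scale. When the third moments vanish, that loss can be avoided, even
for lattice walks. The second part does so by Stein's method along an interpolation
which smooths the walk at increasing scales, in the spirit of the treatment of optimal
matching in \cite{AST}. The third part is the lower bound. Chen's relation shows that an
error on the path forces an error on the area, and a third moment forces an error on the
path at every scale. As in \cite{AKT}, the squares of these errors add up.

Section~\ref{sec:prelim} introduces the metrics and the moment inequalities.
Section~\ref{sec:rate} states the main theorem and reduces it to estimates on
increments. The upper bounds are proved in Section~\ref{sec:stein}. The lower bounds and
the end of the proof are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $1/p<\eta<1/2$, so that $p>2$. Unless otherwise stated, $X\in L^p$. The constants $c,C>0$
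depend only on $d,p,\eta$ and the law of $X$. We write $\|\cdot\|_q$ for the norm of
$L^q(\Omega)$.

\subsection{Rough paths and fractional Sobolev spaces}

For a path $x$ we write $x_{st}=x_t-x_s$, or $x_I$ if $I=[s,t]$. Put
$a\wedge b=a\otimes b-b\otimes a$. The area of $x$ is
\[
 A_{st}(x)=\frac12\int_s^t x_{su}\wedge\dif x_u .
\]
For $B$ this is a stochastic integral, and on a dyadic interval it is the $L^2$ limit
of the areas of the dyadic interpolations \cite[Chapter 13]{FV}. For $s,u,t$ in any
order, Chen's relation reads
\begin{equation}\label{chen}
 A_{st}(x)=A_{su}(x)+A_{ut}(x)+\tfrac12\,x_{su}\wedge x_{ut}.
\end{equation}
For Lipschitz paths, $A(y+v)=A(y)+A'(y,v)+A(v)$, where integration by parts gives
\begin{equation}\label{Aprime}
 A'_{st}(y,v)=\int_s^t\bigl(y_{su}-\tfrac12y_{st}\bigr)\wedge\dif v_u
 =\int_s^t v_u\wedge\dif y_u-\tfrac12(v_s+v_t)\wedge y_{st}.
\end{equation}

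Let $\dif\mu=|t-s|^{-1-\eta p}\dif s\dif t$. For enriched paths on $[0,1]$ starting from $0$, set
\begin{align*}
 \dd_1(x,y)&=\Bigl(\iint|x_{st}-y_{st}|^p\dif\mu\Bigr)^{1/p},\\
 \dd_2(x,y)&=\Bigl(\iint|A_{st}(x)-A_{st}(y)|^{p/2}\dif\mu\Bigr)^{2/p},
 \qquad \dd=\dd_1+\sqrt{\dd_2}.
\end{align*}
Since $\eta>1/p$, $\dd_1$ is equivalent to the distance of $W_{\eta,p}$. Up to
equivalence, $\dd$ is the metric of \cite{CD1}, whose second-level term we read as the
increment of the area. The sum $\dd_1+\dd_2$ is the inhomogeneous rough path metric.
All these metrics are separable.

\subsection{Moment inequalities}

For martingale differences $M_i$, $q>1$ and $\bar q=\min(q,2)$, Burkholder's inequality gives
\begin{equation}\label{burk}
 \Bigl\|\sum M_i\Bigr\|_q^{\bar q}\le C_q\sum\|M_i\|_q^{\bar q}.
\end{equation}
For independent centered $M_i$, we also have Rosenthal's inequality
\begin{equation}\label{ros}
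 \Bigl\|\sum M_i\Bigr\|_q\le C_q\Bigl(\sum\|M_i\|_q^q\Bigr)^{1/q}
 +C_q\car_{\{q>2\}}\Bigl(\sum\|M_i\|_2^2\Bigr)^{1/2}.
\end{equation}
Suppose that, possibly conditionally on some $\sigma$-field, a process $(V_u)$ is centered and has range of
dependence at most $M$. Cut $[s,t]$ into blocks of length $2M$ and apply \eqref{burk} to
the even and the odd blocks. For $q\ge2$ this gives
\begin{equation}\label{range}
 \Bigl\|\int_s^tV_u\dif u\Bigr\|_q\le C_q\sqrt{M|t-s|}\;\sup_u\|V_u\|_q .
\end{equation}

Let $L\ge1$. We say that $Z$ has \emph{size} $L$ if $Z=\sum w_kX_k+\Gamma$, where the
real numbers $w_k$ are bounded by $C$, at most $CL$ of them are nonzero, and $\Gamma$ is a centered
Gaussian vector with $\E|\Gamma|^2\le CL$.

\begin{lemma}\label{lem:prod}
Let $r>p/2$. If $Z$ has size $L$, then for any random variable $V$,
\[
 \bigl\||V|\,|Z|\bigr\|_{p/2}\le C_r\bigl(L^{1/2}\|V\|_r+L^{1/p}\|V\|_p\bigr).
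\]
\end{lemma}
\begin{proof}
Let $X_k'$ be the centered version of $X_k\car_{\{|X_k|\le\sqrt L\}}$. By \eqref{ros},
$Z'=\sum w_kX_k'+\Gamma$ satisfies $\|Z'\|_q\le C_q\sqrt L$ for every $q$, and
$\|Z-Z'\|_p\le C(L^{1/p}+L^{1-p/4})$. Since $1-p/4\le1/p$, H\"older's inequality concludes.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

\subsection{Kolmogorov--Rubinstein distance}

For one of the metrics $\varrho$ above, put
\[
 \dist_\varrho(Y,Y')=\sup\bigl\{\E F(Y)-\E F(Y'):\ F\text{ is $1$-Lipschitz for }\varrho\bigr\}.
\]
By duality \cite[Theorem 11.8.2]{Du}, this is the infimum of $\E\varrho(Y,Y')$ over all
couplings. When $\eta\le1/4$ we have $p>4$. We then set $\chi=0$ if $\E[X^{\otimes3}]=0$ and
$\chi=1$ otherwise. Define
\[
 \rho_m=\begin{cases}
 m^{-(1/2-\eta)}&\text{if }\eta>1/4,\\
 m^{-1/4}(\log m)^{\chi/4+1/p}&\text{if }\eta=1/4,\\
 m^{-1/4}(\log m)^{\chi/4}&\text{if }\eta<1/4.
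 \end{cases}
\]

\begin{theorem}\label{thm:main}
Let $1/p<\eta<1/2$, and let $X$ be centered with identity covariance.
\begin{enumerate}
\item If $X\in L^p$ and $d\ge2$, then for all $m\ge2$,
\[
 c\,\rho_m\le\dist_{\dd}(X^m,B)\le C\rho_m .
\]
\item If $X\in L^p$ and $d\ge1$, then for all $m\ge 2$,
\[
 c\,m^{-(1/2-\eta)}\le\dist_{\dd_1}(X^m,B)\le\dist_{\dd_1+\dd_2}(X^m,B)\le C\,m^{-(1/2-\eta)} .
\]
\item If $X\notin L^p$, then $m^{1/2-\eta}\dist_{\dd_1}(X^m,B)\to\infty$.
\end{enumerate}
\end{theorem}

The interpolation $B^m$ is the walk with Gaussian steps, for which $\chi=0$. The triangle
inequality therefore gives the following.

\begin{corollary}\label{cor}
The upper bounds of Theorem~\ref{thm:main} hold with $B^m$ in place of $B$. If
$d\ge2$, $\eta\le1/4$ and $\chi=1$, then also $\dist_\dd(X^m,B^m)\ge c\rho_m$ for $m$ large.
\end{corollary}

\begin{remark}
For $\eta>1/4$, Corollary~\ref{cor} extends the rate of \cite[Theorem 3.1]{CD1} from $\Sigma_{\eta,p}$ to
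all Lipschitz functions, from $p\ge3$ to $p>2$, and to dependent coordinates. For
$\eta\le1/4$, it shows that this extension is false. We do not study the optimal rate over the smaller class $\Sigma_{\eta,p}$.
Theorem~\ref{thm:main} with Gaussian steps also shows that, for $d\ge2$, the estimate
$\E\,\dd(B^m,B)\le Cm^{-(1/2-\eta)}$ used in \cite[Section 3.2]{CD1} requires $\eta>1/4$.
\end{remark}

\subsection{Reduction to increments}

Let $S$ be the affine interpolation of $k\mapsto X_1+\dots+X_k$. We work with $S$ and $B$
on $[0,m]$. Distances and test functions are evaluated on the rescaled paths
$t\mapsto m^{-1/2}x_{mt}$. Given a coupling, put
\[
 D=S-B,\qquad R_{st}=A_{st}(S)-A_{st}(B).
\]
A change of variables gives
\begin{equation}\label{scale}
\begin{aligned}
 \dd_1^p&=m^{p(\eta-1/2)-1}\iint_{[0,m]^2}|D_{st}|^p\dif\mu,\\
 \dd_2^{p/2}&=m^{p(\eta-1/2)-1}\iint_{[0,m]^2}|R_{st}|^{p/2}\dif\mu .
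\end{aligned}
\end{equation}
Consequently, for any function $\Psi$, a bound $\|D_{st}\|_p^2+\|R_{st}\|_{p/2}\le C\Psi(|t-s|)$ implies
\begin{equation}\label{gauge}
\begin{gathered}
 \E\dd_1\le C\varepsilon_m(\Psi),\qquad \E\dd_2\le C\varepsilon_m(\Psi)^2,\\
 \text{where}\quad\varepsilon_m(\Psi)=m^{\eta-1/2}\Bigl(\int_0^m\Psi(L)^{p/2}L^{-1-\eta p}\dif L\Bigr)^{1/p}.
\end{gathered}
\end{equation}
In particular $\E\dd\le C\varepsilon_m(\Psi)$.

Set
\[
 \beta(q)=\frac12-\frac{p-2}{2q}.
\]
This function is increasing, with $\beta(p/2)=2/p-1/2$, $\beta(p-2)=0$ and $\beta(p)=1/p$.
We fix an exponent $r\in(p/2,p)$ as follows.
\begin{itemize}
\item If $p>4$, we take $r<p-2$, so that $r>2$ and $\beta(r)<0$.
\item If $p\le4$, we take $r$ so close to $p/2$ that $\gamma:=1/2+\beta(r)<2\eta$. Then $\gamma>2/p\ge1/2$.
\end{itemize}
We use two functions $\Psi_0,\Psi_1$. Both are equal to $L$ for $L\le1$, and for $L\ge1$,
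\[
 \Psi_0(L)=\sqrt L,\qquad
 \Psi_1(L)=\begin{cases}\sqrt{L\log(eL)}&\text{if }p>4,\\ L^\gamma&\text{if }p\le4.\end{cases}
\]
If $\eta>1/4$, then $\varepsilon_m(\Psi_1)$ is of order $\rho_m$. If $\eta\le1/4$, then
$\varepsilon_m(\Psi_\chi)$ is of order $\rho_m$. The upper bounds thus follow from two propositions.

\begin{proposition}\label{prop:dyadic}
There is a coupling of $S$ and $B$ on $[0,\infty)$ such that, with $L=|t-s|$,
\[
 \|D_{st}\|_p\le C\min(L^{1/2},L^{1/p}),\qquad \|R_{st}\|_{p/2}\le C\Psi_1(L).
\]
If $X$ is Gaussian and $p>4$, one may replace $\Psi_1$ by $\Psi_0$.
\end{proposition}

\begin{proposition}\label{prop:flow}
If $p>4$ and $\E[X^{\otimes3}]=0$, then $\dist_\dd(X^m,B)\le C\varepsilon_m(\Psi_0)$.
\end{proposition}

\section{Stein method}\label{sec:stein}

\subsection{Technical lemmas}

Both propositions rely on an exact identity for exchangeable pairs observed through Gaussian noise.

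\begin{lemma}\label{lem:swap}
Let $G$ be a finite-dimensional standard Gaussian vector independent of $(X_k)$. Let $T$ be
the map which applies an involutive permutation to $(X_k)$ and replaces $G$ by $G+h$. Here $h$ is a
function of $(X_k)$ which changes sign under the permutation. Any further independent variables
are left unchanged. If $\cO\circ T=\cO$, and $\psi$ is integrable with $\psi\circ T=-\psi$, then
\[
 \E[\psi\mid\cO]=\E\Bigl[\psi\tanh\bigl(\tfrac12\langle h,G\rangle+\tfrac14|h|^2\bigr)\Bigm|\cO\Bigr].
\]
\end{lemma}
\begin{proof}
Let $\lambda=\langle h,G\rangle+|h|^2/2$. Then $\lambda\circ T=-\lambda$, and a translation in the
Gaussian integral gives $\E[\Phi\circ T]=\E[e^{-\lambda}\Phi]$. Take
$\Phi=\psi\,\phi(\cO)/(1+e^{-\lambda})$ with $\phi$ bounded. The two sides are then opposite, so
$\E[\psi\,\phi(\cO)/(1+e^\lambda)]=0$. Finally, $2/(1+e^\lambda)=1-\tanh(\lambda/2)$.
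\end{proof}

Let $\xi$ have the law of $X_1-X_2$. For $a>0$ and $g\in\R^d$, put
\[
 \Theta_a(\xi,g)=\xi\tanh\bigl(a\,\xi\cdot g+a^2|\xi|^2\bigr)-2ag,\qquad
 \omega_a(\xi)=|\xi|\min(1,a|\xi|).
\]

\begin{lemma}\label{lem:theta}
For fixed $g$, $0<\kappa\le\min(2,p-2)$, $q\in[p/2,p]$ and $n\ge1$,
\begin{align}
 |\Theta_a(\xi,g)+2ag|&\le(1+|g|)\,\omega_a(\xi),\label{th1}\\
 |\E\Theta_a(\xi,g)|&\le C(1+|g|)^3\,a\min(1,a^\kappa),\label{th2}\\
 n^{1/q}\|\omega_{1/\sqrt n}(\xi)\|_q&\le Cn^{\beta(q)}.\label{th3}
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from $|\tanh z|\le\min(1,|z|)$. Put $x=a\,\xi\cdot g$ and $y=a^2|\xi|^2$.
Since $\xi$ is symmetric with covariance $2\Id$,
\[
 \E\Theta_a(\xi,g)=\E\Bigl[\xi\Bigl(\tfrac12\bigl(\tanh(y+x)-\tanh(y-x)\bigr)-x\Bigr)\Bigr].
\]
As $0\le1-\tanh'z\le\min(1,z^2)$, the factor multiplying $\xi$ is at most
$|x|\min(1,x^2+y^2)$ in absolute value. This is at most $a|\xi|(1+|g|)^3\min(1,a^2|\xi|^2)$, which gives \eqref{th2}.
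For \eqref{th3}, use $\omega_a(\xi)^q\le a^{p-q}|\xi|^p$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $Z=\sum_{i\le n}(X_i+X_{n+i})$ and $\Delta=\sum_{i\le n}(X_i-X_{n+i})$. One can couple
$(Z,\Delta)$ with a vector $N\sim\mathcal N(0,2n\Id)$, independent of $Z$, in such a way that
\[
 \|\Delta-N\|_q\le Cn^{\max(\beta(q),0)}\qquad\text{for }q\in\{r,p\}.
\]
\end{lemma}
\begin{proof}
Let $\xi_i=X_i-X_{n+i}$ and $\sigma=\sqrt{2n}$. Let $\mathcal P$ be generated by the unordered
pairs $\{X_i,X_{n+i}\}$, and let $g$ be an independent standard Gaussian vector. For $0<\phi\le\pi/2$, put
\[
 W_\phi=\cos\phi\;\Delta+\sin\phi\;\sigma g,\qquad
 v_\phi(w)=\E\bigl[-\sin\phi\;\Delta+\cos\phi\;\sigma g\bigm|\mathcal P,\,W_\phi=w\bigr].
\]
Given $\mathcal P$, the vector $\Delta$ takes finitely many values. Hence $v_\phi$ is smooth and Lipschitz
in $w$, locally uniformly in $\phi$. The conditional law of $W_\phi$ solves the continuity
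equation with velocity $v_\phi$. So the solution of $\partial_\phi\widetilde W_\phi=v_\phi(\widetilde W_\phi)$ with
$\widetilde W_{\pi/2}=N:=\sigma g$ has the same conditional law as $W_\phi$. It is enough to
bound $\int_0^{\pi/2}\|v_\phi(W_\phi)\|_q\dif\phi$. Indeed $\widetilde W_0$ then exists,
$(Z,\widetilde W_0)$ has the law of $(Z,\Delta)$, and this integral bounds $\|\widetilde W_0-N\|_q$.

Put $a=\sigma^{-1}\cot\phi$. Exchanging $X_i$ and $X_{n+i}$ and shifting $g$ by $2a\xi_i$
preserves $\mathcal P$ and $W_\phi$. By Lemma~\ref{lem:swap},
\[
 v_\phi(W_\phi)=-\sin\phi\;\E\Bigl[\sum_{i\le n}\Theta_a(\xi_i,g)\Bigm|\mathcal P,W_\phi\Bigr].
\]
Given $g$, the summands are independent. We have $\sin\phi\;\omega_a\le\omega_{1/\sqrt n}$. By
\eqref{ros}, \eqref{th1} and \eqref{th3}, their centered parts contribute at most
$Cn^{\max(\beta(q),0)}$. Here the variance term in \eqref{ros} is $O(1)$ if $p\ge4$, and is
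$O(n^{\beta(2)})$ if $p<4$; it occurs only for $q>2$.

By \eqref{th2}, the conditional means contribute at most
\[
 C\sqrt n\int_0^{\pi/2}\min\bigl(1,(\sqrt n\,\phi)^{-\kappa}\bigr)\dif\phi .
\]
If $p\ge4$, take $\kappa=2$, and this is bounded. If $p<4$, take $\kappa=2-4/p<1$, and this is at most
$Cn^{\beta(p/2)}\le Cn^{\beta(q)}$.
\end{proof}

\subsection{The dyadic coupling}

\begin{proof}[Proof of Proposition~\ref{prop:dyadic}]
\emph{Construction.} Consider all dyadic intervals $I=[k2^j,(k+1)2^j]$, with $k\ge0$ and $j\in\Z$.
Let $I^-,I^+$ be the left and right halves of $I$, and put
\[
 \Delta_I=S_{I^-}-S_{I^+},\qquad \Lambda_I(t)=|I|^{-1}\int_0^t(\car_{I^-}-\car_{I^+}).
\]
Let $(g_I)$ be independent standard Gaussian vectors, independent of $S$. If $|I|\ge2$, choose a
measurable function $N_I$ of $(S_I,\Delta_I,g_I)$ such that $(S_I,\Delta_I,N_I)$ has the law
given by Lemma~\ref{lem:step}. If $|I|\le1$, then $\Delta_I=0$ and we take $N_I=|I|^{1/2}g_I$.

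Order the intervals by decreasing length, and from left to right at equal length. Let $\cF_I$ be
generated by all $S_J$ with $|J|=|I|$ and by the pairs $(\Delta_J,g_J)$ for $J$ preceding $I$.
These $\sigma$-fields increase. The law of $(\Delta_I,N_I)$ given $\cF_I$ is its law given $S_I$.
Hence $N_I$ is independent of $\cF_I$, and $\E[\Delta_I\mid\cF_I]=0$ by exchange of the two halves.
In particular the $N_I\sim\mathcal N(0,|I|\Id)$ are independent. The Haar functions form a basis of
$L^2(\R_+)$, so $B=\sum_IN_I\Lambda_I$ is a Brownian motion.

Also $S=\sum_I\Delta_I\Lambda_I$, because $2^{-j}S_{2^j}\to0$. Thus
\[
 D=\sum_Ie_I\Lambda_I,\qquad e_I=\Delta_I-N_I,
\]
and the $e_I$ are martingale differences. For $q\in\{r,p\}$ we have $\|e_I\|_q\le C|I|^{\max(\beta(q),0)}$ if
$|I|\ge1$, and $\|e_I\|_q\le C|I|^{1/2}$ if $|I|\le1$.

\emph{First level.} For $L\le1$, the bounds on $D_{st}$ and $R_{st}$ hold for $S$ and $B$
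separately. Let $L\ge1$. At each length, at most two intervals contribute to $D_{st}$, with
coefficients at most $\min(1,L/|I|)$. Summing, and using \eqref{burk} for the last case, we obtain
\begin{equation}\label{Dst}
 \|D_{st}\|_p\le CL^{1/p},\qquad
 \|D_{st}\|_r\le\begin{cases}CL^{\beta(r)}&\text{if }p\le4,\\ C\sqrt{\log(eL)}&\text{if }p>4.\end{cases}
\end{equation}
If $J$ is dyadic, only the intervals strictly containing $J$ contribute to $D_J$, and the series is geometric.
So $D_J$ is $\cF_J$-measurable and, for $|J|\ge1$, obeys the same bounds as $e_J$.

By \eqref{Dst} and Lemma~\ref{lem:prod}, any two intervals $I,I'$ of length at most $L$ satisfy
\begin{equation}\label{cross}
 \|S_I\wedge S_{I'}-B_I\wedge B_{I'}\|_{p/2}=\|D_I\wedge S_{I'}+B_I\wedge D_{I'}\|_{p/2}\le C\Psi_1(L).
\end{equation}
This also holds for $L\le1$, by H\"older's inequality.

\emph{Area on a dyadic interval.} We have $S_{J^-}\wedge S_{J^+}=\frac12\Delta_J\wedge S_J$, and likewise
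for $B$. Iterating \eqref{chen} gives, for dyadic $I$,
\[
 R_I=\frac14\sum_{J\subset I}M_J,\qquad
 M_J=\Delta_J\wedge S_J-N_J\wedge B_J=e_J\wedge S_J+N_J\wedge D_J.
\]
Since $S_J$ and $D_J$ are $\cF_J$-measurable, the $M_J$ are martingale differences. If $|J|\le1$, then
$\|M_J\|_{p/2}\le C|J|$. If $|J|\ge2$, Lemma~\ref{lem:prod} bounds $\|M_J\|_{p/2}$ by $C|J|^{1/2}$ when
$p>4$, and by $C|J|^\gamma$ when $p\le4$.

Let $|I|=L\ge1$, and let $\ell$ run over the powers of $2$. By \eqref{burk},
\begin{align*}
 \|R_I\|_{p/2}^2&\le C\sum_{\ell\le1}\frac L\ell\,\ell^2+C\sum_{2\le\ell\le L}\frac L\ell\,\ell\le CL\log(eL)&&(p>4),\\
 \|R_I\|_{p/2}^{p/2}&\le C\sum_{\ell\le1}\frac L\ell\,\ell^{p/2}+C\sum_{2\le\ell\le L}\frac L\ell\,\ell^{\gamma p/2}\le CL^{\gamma p/2}&&(p\le4),
\end{align*}
since $\gamma p/2>1$. In both cases $\|R_I\|_{p/2}\le C\Psi_1(L)$.

\emph{Area on any interval.} Let $2^j\le t-s<2^{j+1}$, and let $u\in[s,t]$ be a multiple of $2^j$. The binary
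expansion of $t-u$ cuts $[u,t]$ into consecutive dyadic intervals $I_1,I_2,\dots$ of strictly
decreasing lengths. The part $I_i'$ of $[u,t]$ which follows $I_i$ is no longer than $I_i$. By \eqref{chen},
\[
 R_{ut}=\sum_i\Bigl(R_{I_i}+\tfrac12\bigl(S_{I_i}\wedge S_{I_i'}-B_{I_i}\wedge B_{I_i'}\bigr)\Bigr).
\]
Hence $\|R_{ut}\|_{p/2}\le C\sum_{i\le j}\Psi_1(2^i)\le C\Psi_1(t-s)$. The interval $[s,u]$ is treated symmetrically, and
\eqref{chen} and \eqref{cross} join the two pieces.

If $X$ is Gaussian, take $N_I=\Delta_I$ for $|I|\ge2$. Then $e_I=D_I=M_I=0$ for these intervals, and the logarithms disappear.
\end{proof}

\subsection{Vanishing third moments}

In this subsection $p>4$ and $\E[X^{\otimes3}]=0$. Sequences are indexed by $\Z$, and
$\nabla z_i=z_i-z_{i-1}$. Let $(G_i)$ and $(G_i')$ be independent standard Gaussian sequences in $\R^d$,
independent of $(X_i)$. Fix $\ell\in\{2,4,8,\dots\}$ and put
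\begin{gather*}
 \varsigma=\ell/6,\qquad a=3/\sqrt\ell,\qquad \cO_i=X_i+\varsigma\,\nabla(G+G')_i,\\
 \xi_k=X_k-X_{k+\ell},\qquad g_k=\ell^{-1/2}\sum_{k\le i<k+\ell}G_i,\qquad \psi_k=\xi_k-2ag_k .
\end{gather*}
We write $V\equiv V'$ if $\E[V-V'\mid\cO]=0$, where $\cO$ is the whole sequence. We also set
\[
 \|V\|_*=\|V\|_r+\ell^{-1/4}\|V\|_p .
\]
If $Z$ has size $L\ge\ell$, then Lemma~\ref{lem:prod} gives
\begin{equation}\label{star}
 \bigl\||V|\,|Z|\bigr\|_{p/2}\le C\sqrt L\,\|V\|_* .
\end{equation}

The variables $\psi_k$ will represent the Stein operator. A sum of $\ell$ of them is of order $\sqrt\ell$.
The next lemma replaces it by an equivalent sum which tends to zero.

\begin{lemma}\label{lem:key}
There is $\delta>0$, independent of $\ell$, with the following property. There are an integer $n\ge1$ and
random vectors $U_k',U_k''\in L^p$ such that $\psi_k\equiv U_k'+U_k''$ and:
\begin{enumerate}
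\item $U_k'$ depends only on $(X_i,G_i,G_i')$ for $k\le i\le k+3n\ell$;
\item $U_k''$ is the product of a symmetric matrix, depending only on $(X_i)$, with the vector $g_k$;
\item for real weights $|w_k|\le1$ supported on an interval of length at most $4\ell$,
\[
 \sqrt n\,\Bigl\|\sum w_kU_k'\Bigr\|_*+\Bigl\|\sum w_kU_k''\Bigr\|_*\le C\ell^{-\delta}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By splitting the sums, we may assume that $k$ runs over $\ell$ consecutive integers. Terms involving
only variables $X_i$ with $i=k$ modulo $\ell$ are then independent for different $k$, conditionally on $(G,G')$.
We always apply \eqref{ros} under this conditioning. The Gaussian factors are then integrated out by
Minkowski's inequality. Put
\[
 b=\ell^{1/8},\qquad
 \delta_1=\min\Bigl(\frac18,\ \frac{p-4}{16},\ -\beta(r),\ \frac14-\frac1p\Bigr)>0,\qquad
 n=\lceil\ell^{\delta_1/2}\rceil .
\]

\emph{First exchange.} Exchange $X_k$ and $X_{k+\ell}$, and shift $G$ by
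$\varsigma^{-1}\xi_k\car_{[k,k+\ell)}$. This preserves $\cO$, so Lemma~\ref{lem:swap} gives
$\psi_k\equiv\Theta_a(\xi_k,g_k)$. Let $\sA(\xi)$ be the centered version of the symmetric matrix
$\xi\otimes\xi\,\car_{\{|\xi|\le b\}}$, and write
\[
 \Theta_a(\xi_k,g_k)=a\,\sA(\xi_k)g_k+\Theta_k'.
\]
By \eqref{th2} with $\kappa=2$, the conditional mean of $\Theta_k'$ is at most $C(1+|g_k|)^3\ell^{-3/2}$.
We shall use the inequality
\begin{equation}\label{tanh}
 |\tanh(x+y)-x|\le x^2+|y| .
\end{equation}
Together with \eqref{th1}, it shows that $\Theta_k'$ differs from a function of $g_k$ by at most
\[
 C(1+|g_k|)^2\bigl(b^3/\ell+\omega_{1/\sqrt\ell}(\xi_k)\car_{\{|\xi_k|>b\}}\bigr).
\]
Since $\E[|\xi|^4\car_{\{|\xi|>b\}}]\le Cb^{4-p}$, the bounds \eqref{ros} and \eqref{th3} give, for $q\in\{r,p\}$,
\[
 \Bigl\|\sum w_k\Theta_k'\Bigr\|_q\le C\bigl(\ell^{-1/2}+b^3\ell^{-1/2}+b^{-(p-4)/2}+\ell^{\beta(q)}\bigr).
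\]
Hence $\|\sum w_k\Theta_k'\|_*\le C\ell^{-\delta_1}$.

\emph{Second exchange.} Let $1\le j\le n$ and $k'=k+2j\ell$. Put
\[
 z=(z_1,z_2)=(X_k-X_{k'},\,X_{k+\ell}-X_{k'+\ell}).
\]
Exchange $(X_k,X_{k+\ell})$ with $(X_{k'},X_{k'+\ell})$, and shift $G'$ by
\[
 h=\varsigma^{-1}\bigl(z_1\car_{[k,k')}+z_2\car_{[k+\ell,k'+\ell)}\bigr).
\]
This preserves $\cO$ and $g_k$. We have $|h|^2\le Cn|z|^2/\ell$ and $\langle h,G'\rangle=z\cdot H$, where
$H$ is a centered Gaussian vector depending only on $G'$, with $\E|H|^2\le Cn/\ell$. By Lemma~\ref{lem:swap},
\begin{multline*}
 a\bigl(\sA(\xi_k)-\sA(\xi_{k'})\bigr)g_k\\ \equiv
 M_{k,j}:=a\bigl(\sA(\xi_k)-\sA(\xi_{k'})\bigr)g_k\,\tanh\bigl(\tfrac12z\cdot H+\tfrac14|h|^2\bigr).
\end{multline*}
Since $|M_{k,j}|\le Cab^2|g_k|\,|z|\,(|H|+\sqrt{n/\ell})$, the conditionally centered part of
$\sum_kw_kM_{k,j}$ has $L^p$ norm at most $Cb^2\sqrt{n/\ell}$.

For the conditional mean we use the third moments. They give
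$\E[\xi_k\otimes\xi_k\otimes X_i]=0$ for $i\in\{k,k+\ell\}$. After truncation, this leaves
\[
 \bigl|\E\bigl[(\sA(\xi_k)-\sA(\xi_{k'}))\otimes z\bigr]\bigr|\le C/b .
\]
By \eqref{tanh},
\[
 \bigl|\E[M_{k,j}\mid G,G']\bigr|\le Ca|g_k|\bigl(|H|/b+b^2|H|^2+b^2n/\ell\bigr).
\]
Summing over $k$, we obtain
\[
 \Bigl\|\sum_kw_kM_{k,j}\Bigr\|_p\le C\bigl(\sqrt n/b+nb^2\ell^{-1/2}\bigr)\le Cn\ell^{-1/8}.
\]

\emph{Conclusion.} Define
\[
 U_k'=\Theta_k'+\frac1n\sum_{j=1}^nM_{k,j},\qquad
 U_k''=\frac an\sum_{j=1}^n\sA(\xi_{k+2j\ell})\,g_k .
\]
Then $\psi_k\equiv U_k'+U_k''$, properties (1) and (2) hold, and $\|\sum w_kU_k'\|_*\le Cn\ell^{-\delta_1}$.
The $n\ell$ matrices occurring in $\sum w_kU_k''$ are independent, centered, bounded by $2b^2$, and bounded in $L^2$.
By \eqref{ros},
\[
 \Bigl\|\sum w_kU_k''\Bigr\|_p\le\frac{Ca}n\bigl((n\ell)^{1/2}+(n\ell)^{1/p}b^2\bigr)\le Cn^{-1/2}.
\]
Property (3) follows with $\delta=\delta_1/4$.
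\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Write $\varepsilon=\varepsilon_m(\Psi_0)$. We identify a sequence $Y$ with the polygonal path $y$ having these increments.

\emph{Step 1: the interpolation.} Let $K_\ell(i)=\ell^{-1}(1-|i|/\ell)^+$, viewed as a convolution operator on sequences. Its symbol is
\[
 \widehat K_\ell(\theta)=\Bigl(\frac{\sin(\ell\theta/2)}{\ell\sin(\theta/2)}\Bigr)^2 .
\]
Let $\pi_k=\car_{\{k\}}-\car_{\{k+\ell\}}$. For $0\le\tau\le1/4$, put
\[
 K=K_{\ell,\tau}=K_\ell\Bigl(\Id-\tau\sum_k\pi_k\otimes\pi_k\Bigr),\qquad
 \widehat K=\widehat K_\ell\,\bigl(1-4\tau\sin^2(\ell\theta/2)\bigr).
\]
This interpolates linearly between $K_\ell$ and $K_{2\ell}$. The kernel $K$ is supported in $[-2\ell,2\ell]$, with
$0\le K\le1/\ell$ and $|\nabla K|\le1/\ell^2$.

Since $\widehat K_\ell=\widehat K_{\ell/2}\cos^2(\ell\theta/4)\le\cos^2(\ell\theta/4)$, we have
\[
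 8\varsigma^2\sin^2(\theta/2)\,\widehat K^2\le\tfrac29\sin^2(\ell\theta/2)\le\sin^2(\ell\theta/4)\le1-\widehat K^2 .
\]
So there is a stationary centered Gaussian sequence $\Gamma$, independent of $(X,G,G')$, with independent coordinates of spectral density
$1-\widehat K^2\bigl(1+8\varsigma^2\sin^2(\theta/2)\bigr)\in[0,1]$. Set
\[
 Y=Y^{\ell,\tau}=K\cO+\Gamma .
\]
This is the sum of $KX$ and an independent Gaussian sequence with covariance $\Id-K^2$. In particular,
$(Y_1,\dots,Y_m)$ has a density, and $Y^{\ell,1/4}$ has the law of $Y^{2\ell,0}$. As $\ell\to\infty$,
$(Y_1,\dots,Y_m)$ converges in law to a standard Gaussian vector and stays bounded in $L^p$.

\emph{Step 2: the two ends.} The path of $Y^{2,0}$ can be realized as $S+\zeta-\zeta_0$, where $\zeta$ is the affine interpolation of
\[
 \zeta_k=\tfrac14(X_{k+1}-X_k)+\tfrac12G_k+\tfrac14(G_k'+G_{k+1}').
\]
Indeed, the Gaussian part of $\nabla\zeta$ has spectral density $1-\cos^4(\theta/2)$. We have
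$A(S+\zeta)-A(S)=A'(S+\zeta/2,\zeta)$. In the last expression of \eqref{Aprime}, the integrand has bounded
range of dependence and is bounded in $L^{p/2}$. It is centered, because all cross-covariance matrices are multiples of the identity.
By \eqref{range} and H\"older's inequality,
\[
 \|\zeta_{st}\|_p^2+\|A_{st}(S+\zeta)-A_{st}(S)\|_{p/2}\le C\Psi_0(|t-s|),
\]
the case $|t-s|\le1$ being immediate. By \eqref{gauge}, the distance between $X^m$ and $Y^{2,0}$ is at most $C\varepsilon$.
The Gaussian case of Proposition~\ref{prop:dyadic} gives $\dist_\dd(B^m,B)\le C\varepsilon$.
It remains to compare $Y^{2,0}$ with $B^m$.

\emph{Step 3: the Stein identity.} Let $F$ be $1$-Lipschitz for $\dd$. On the finite-dimensional space of polygonal paths with $m$ steps, define
\[
 f(y)=\inf_{x}\bigl(F(x)+\dd_1(x,y)+\varepsilon^{-1}\dd_2(x,y)\bigr).
\]
Since $\sqrt{\dd_2}\le\varepsilon+\dd_2/\varepsilon$, we have $F-\varepsilon\le f\le F$. Moreover $f$ is $1$-Lipschitz for
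$\dd_1+\dd_2/\varepsilon$. It is thus locally Lipschitz, and its gradient has at most linear growth.
At almost every $y$, and for all $v$,
\begin{equation}\label{grad}
 |\partial_vf(y)|\le\dd_1(v,0)+\varepsilon^{-1}\Bigl(m^{p(\eta-1/2)-1}\iint_{[0,m]^2}|A_{st}'(y,v)|^{p/2}\dif\mu\Bigr)^{2/p}.
\end{equation}

For a real sequence $u$, let $\mathrm D_uf\in\R^d$ be the vector of the derivatives of $f$ along $u$ in the $d$ coordinates,
$f$ being seen as a function of the increments. Suppose first that $f$ is smooth with bounded derivatives.
Differentiating the mean $KX$ and the covariance $\Id-K^2$ of the conditionally Gaussian sequence $Y$ gives
\[
 \frac{\mathrm d}{\mathrm d\tau}\E f(Y)=-\sum_k\E\bigl[\xi_k\cdot\mathrm D_{K_\ell\pi_k}f(Y)-\mathrm D_{K\pi_k}\cdot\mathrm D_{K_\ell\pi_k}f(Y)\bigr].
\]
The sum is finite. Shifting $G$ by $\varsigma^{-1}\car_{[k,k+\ell)}$ in one coordinate shifts $Y$ by $K\pi_k$ in that coordinate.
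By Gaussian integration by parts, the $k$-th expectation is therefore $\E[\psi_k\cdot\mathrm D_{K_\ell\pi_k}f(Y)]$.
As $Y$ is a function of $\cO$ and $\Gamma$, we may replace $\psi_k$ by $U_k'+U_k''$.

Let $\varphi$ be the affine interpolation of $K_\ell\car_{[0,\ell)}$. It is supported in $[-\ell,2\ell]$, with
$0\le\varphi\le1$ and $|\dot\varphi|\le1/\ell$. The increments of $\varphi(\cdot-k)$ are $K_\ell\pi_k$. Put
\[
 v=v'+v'',\qquad v_u'=\sum_k\varphi(u-k)U_k',\qquad v_u''=\sum_k\varphi(u-k)U_k''.
\]
We have shown that
\begin{equation}\label{stein}
 \E f(Y^{2\ell,0})-\E f(Y^{\ell,0})=-\int_0^{1/4}\E\bigl[\partial_vf(Y^{\ell,\tau})\bigr]\dif\tau .
\end{equation}
This identity involves first derivatives only. It extends to our function $f$ by truncation and mollification,
since $(Y_1,\dots,Y_m)$ has a density and $Y$ and $v$ are square integrable.

\emph{Step 4: estimates on the velocity.} We claim that, with $L=|t-s|$,
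\begin{equation}\label{claim}
 \|v_{st}\|_p\le C\ell^{-\delta}\Psi_0(L)^{1/2},\qquad
 \|A_{st}'(y,v)\|_{p/2}\le C\ell^{-\delta}\Psi_0(L).
\end{equation}
By Lemma~\ref{lem:key},
\begin{equation}\label{vbound}
 \sqrt n\,\|v_u'\|_*+\|v_u''\|_*+\ell\,\|\dot v_u\|_*\le C\ell^{-\delta}.
\end{equation}
Hence $\|v_{st}\|_p\le C\ell^{1/4-\delta}\min(1,L/\ell)$, which implies the first bound.

Let $L\le\ell$. For $u\in[s,t]$, the vector $\sqrt{\ell/L}\;y_{su}$ has size $\ell$. The first expression in
\eqref{Aprime}, together with \eqref{star} and \eqref{vbound}, gives
\[
 \|A_{st}'(y,v)\|_{p/2}\le C\ell^{-\delta}\sqrt L\;L/\ell\le C\ell^{-\delta}\Psi_0(L).
\]

Let $L>\ell$, and use the second expression in \eqref{Aprime}. As $y_{st}$ has size $L$, the boundary term is
bounded by $C\ell^{-\delta}\sqrt L$. Write $y=y^\circ+y^\Gamma$, according to $Y=K\cO+\Gamma$. Given $v$, the integral
$\int_s^tv\wedge\dif y^\Gamma$ is centered Gaussian with variance at most $C\int_s^t|v|^2$. Its $L^{p/2}$ norm is
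therefore at most $C\ell^{-\delta}\sqrt L$.

Next, the bounds on $K$ and $\nabla K$ show that $\ell\dot y_u^\circ$ has size $\ell$. By \eqref{star},
\[
 \|v_u'\wedge\dot y_u^\circ\|_{p/2}\le C\ell^{-\delta}(n\ell)^{-1/2},\qquad
 \|v_u''\wedge\dot y_u^\circ\|_{p/2}\le C\ell^{-\delta}\ell^{-1/2}.
\]
Given $(X_i)$, the process $v''\wedge\dot y^\circ$ has range of dependence at most $C\ell$. It is also conditionally centered.
Indeed, $\E[g_k\otimes\dot y_u^\circ\mid(X_i)]$ is a multiple of the identity and the matrix in $U_k''$ is
symmetric, so $\E[U_k''\otimes\dot y_u^\circ\mid(X_i)]$ is symmetric.

The process $v'\wedge\dot y^\circ$ has range of dependence at most $Cn\ell$. It is centered because $v''\wedge\dot y^\circ$ is, and because
\[
 \E[(U_k'+U_k'')\otimes\cO_i]=\E[\xi_k\otimes X_i]-2a\varsigma\,\E[g_k\otimes\nabla G_i]=\pi_k(i)\Id-\pi_k(i)\Id=0 .
\]
Applying \eqref{range} to both processes proves \eqref{claim}.

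\emph{Step 5: summation.} By \eqref{grad}, \eqref{claim} and the computation \eqref{gauge},
\[
 \E|\partial_vf(Y)|\le C\ell^{-\delta}(\varepsilon+\varepsilon^{-1}\varepsilon^2).
\]
Sum \eqref{stein} over $\ell=2,4,8,\dots$. Since $f$ has at most quadratic growth, $\E f(Y^{\ell,0})\to\E f(B^m)$.
Thus $|\E f(Y^{2,0})-\E f(B^m)|\le C\varepsilon$. As $|F-f|\le\varepsilon$, the proposition follows from Step~2.
\end{proof}

\section{Optimality}\label{sec:lower}

\subsection{A local lower bound}

Consider an arbitrary coupling of $S$ and $B$. For a dyadic interval $J$ of length $L$, put
\[
 Q_J=\Bigl(L^{-2}\iint_{J^2}|D_{st}|^2\dif s\dif t\Bigr)^{1/2}
 +\Bigl(L^{-2}\iint_{J^2}|R_{st}|^2\dif s\dif t\Bigr)^{1/4}.
\]

\begin{lemma}\label{lem:lower}
Let $d\ge2$ and $p>4$. There are $L_0$ and $c>0$, independent of the coupling, such that
$\E Q_J\ge cL^{1/4}(\log L)^{\chi/4}$ whenever $L\ge L_0$.
\end{lemma}
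\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(J,\mathrm dt/L)$. Let $\ell_0$ be the largest power of $2$ not exceeding
$L^{1/4}$. Let $\Pi$ be the orthogonal projection which subtracts from a function its mean on each dyadic interval of length $\ell_0$.

\emph{The error on the path.} We first show that, with probability tending to $1$ as $L\to\infty$, uniformly over couplings,
\begin{equation}\label{PiD}
 \|\Pi D\|\ge c(\log L)^{\chi/2}.
\end{equation}
On each unit interval, $\Pi D$ differs from $-B$ by an affine function. So $\|\Pi D\|^2$ is at least the average, over the unit
intervals of $J$, of the squared $L^2$ distance from $B$ to the affine functions. These distances are independent,
identically distributed and positive. The law of large numbers settles the case $\chi=0$.

If $\chi=1$, by polarization there is a unit vector $z$ with $\kappa_3=\E(z\cdot X)^3\ne0$. For a dyadic interval $I$ of length $\ell\ge2$, put
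\[
 \zeta_I(x)=\ell^{-3/2}\,z\cdot\Bigl(\int_{I^+}x-\int_{I^-}x\Bigr)=\ell^{-1/2}\int_I\Lambda_I\;z\cdot\mathrm dx .
\]
Then $\zeta_I(S)=\ell^{-1/2}\sum w_k\,z\cdot X_k$, where $w_k$ is the mean of $\Lambda_I$ on $[k-1,k]$. As $\ell\to\infty$,
$\ell^{-1}\sum w_k^2\to1/12$ and $\ell^{-1}\sum w_k^3\to1/32$. The expansion
$\log\E e^{it\,z\cdot X}=-t^2/2-i\kappa_3t^3/6+o(t^3)$ gives
\[
 \E\sin\zeta_I(S)=-\frac{\kappa_3e^{-1/24}+o(1)}{192\sqrt\ell},\qquad\text{whereas}\qquad\E\sin\zeta_I(B)=0 .
\]
The two means thus differ by at least $3c_1\ell^{-1/2}$ for $\ell\ge\ell_1$, with some constants $c_1>0$ and $\ell_1$.

For each of the two paths, the $L/\ell$ variables $\sin\zeta_I$, with $I\subset J$ of length $\ell$, are independent.
By Chebyshev's inequality, their average is within $c_1\ell^{-1/2}$ of its mean, except with probability $C\ell^2/L$.
Summing over the dyadic $\ell\in[\ell_1,\ell_0]$, the exceptional probability is at most $CL^{-1/2}$. Outside this event,
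the average of $|\zeta_I(D)|$ is at least $c_1\ell^{-1/2}$ at each of these scales, because the sine is $1$-Lipschitz.
Bessel's inequality for the Haar functions then gives
\[
 \|\Pi D\|^2\ge\sum_{\ell_1\le\ell\le\ell_0}\frac{\ell^2}L\sum_{I\subset J,\,|I|=\ell}\zeta_I(D)^2\ge c\log L .
\]
This proves \eqref{PiD}.

\emph{From the path to the area.} By \eqref{chen},
\[
 2(R_{st}-R_{su}-R_{ut})=B_{su}\wedge D_{ut}+D_{su}\wedge S_{ut}.
\]
Apply $\Pi$ in the variable $t$. This gives
\[
 B_{su}\wedge\Pi D=2\Pi(R_{s\,\cdot}-R_{u\,\cdot})-D_{su}\wedge\Pi S .
\]
Taking the quadratic mean over $(s,u,t)\in J^3$, we obtain
\begin{gather*}
 \sqrt{\lambda L}\,\|\Pi D\|\le C\bigl(Q_J^2+Q_J\|\Pi S\|\bigr),\\
 \text{where}\quad\lambda=\min_{|w|=1}L^{-3}\iint_{J^2}|B_{su}\wedge w|^2\dif s\dif u .
\end{gather*}
The law of $\lambda$ does not depend on $J$. As $d\ge2$, a Brownian path is not contained in a line, so $\lambda>0$ almost surely.
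Also $\E\|\Pi S\|^2\le C\ell_0$. For $L$ large, with probability at least $1/2$ we therefore have
\eqref{PiD}, $\lambda\ge c$ and $\|\Pi S\|\le CL^{1/8}$ together. On this event,
\[
 Q_J^2+L^{1/8}Q_J\ge cL^{1/2}(\log L)^{\chi/2},
\]
which forces $Q_J\ge cL^{1/4}(\log L)^{\chi/4}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bounds.} The bound in (1) follows from Proposition~\ref{prop:dyadic} and \eqref{gauge} if $\eta>1/4$ or $\chi=1$.
It follows from Proposition~\ref{prop:flow} in the remaining case. For (2), use the coupling of Proposition~\ref{prop:dyadic}.
Since $1/p<\eta<1/2$, \eqref{scale} gives $\E\dd_1\le Cm^{\eta-1/2}$. Moreover
$\E\dd_2\le C\varepsilon_m(\Psi_1)^2\le Cm^{\eta-1/2}$.

\emph{Lower bounds from the first level.} Fix any coupling. Let $\|x\|_{(k)}$ be the norm of $(s,t)\mapsto x_{st}$ in
$L^p([k-1,k]^2,\mu)$. By \eqref{scale},
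\begin{equation}\label{cells}
 m^{1/2-\eta}\,\dd_1\ge\Bigl(\frac1m\sum_{k=1}^m\|S-B\|_{(k)}^p\Bigr)^{1/p}.
\end{equation}
Each $\|S-B\|_{(k)}$ is at least the distance from $B$ to the affine functions for this seminorm. That distance is almost surely
positive, and its law does not depend on $k$. Since the right side of \eqref{cells} dominates the arithmetic mean, $\E\dd_1\ge cm^{\eta-1/2}$.
This proves the lower bound in (2), and that in (1) for $\eta>1/4$.

By the triangle inequality, \eqref{cells} also gives
\[
 m^{1/2-\eta}\,\E\dd_1\ge c\,\E\Bigl(\frac1m\sum_{k=1}^m|X_k|^p\Bigr)^{1/p}-C .
\]
If $X\notin L^p$, the right side tends to infinity by the law of large numbers and Fatou's lemma. This proves (3).

\emph{Lower bound for $\eta\le1/4$.} Here $p>4$, so Jensen's inequality gives
\[
 Q_J^p\le CL^{-2}\iint_{J^2}\bigl(|D_{st}|^p+|R_{st}|^{p/2}\bigr)\dif s\dif t .
\]
Summing over the dyadic intervals $J\subset[0,m]$, we have, for almost all $(s,t)$,
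\[
 \sum_J|J|^{-1-\eta p}\,\car_{J^2}(s,t)\le C|t-s|^{-1-\eta p}.
\]
For dyadic $L\le m$, let $\overline Q_L$ be the average of $Q_J$ over the $\lfloor m/L\rfloor\ge m/(2L)$ such intervals of length $L$.
By \eqref{scale} and convexity,
\[
 \dd\ge c\,m^{\eta-1/2}\Bigl(\sum_{L_0\le L\le m}\bigl(L^{-\eta}\,\overline Q_L\bigr)^p\Bigr)^{1/p}.
\]
Take expectations, and use the convexity of the $\ell^p$ norm and Lemma~\ref{lem:lower}. For $m$ large,
\[
 \E\dd\ge c\,m^{\eta-1/2}\Bigl(\sum_{L_0\le L\le m}L^{p(1/4-\eta)}(\log L)^{\chi p/4}\Bigr)^{1/p}\ge c\,\rho_m,
\]
where $L$ runs over the powers of $2$. The finitely many remaining values of $m$ are covered by the first-level bound.
Since the coupling was arbitrary, (1) follows.
\end{proof}

\end{document}
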